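\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Di}{D_\infty}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{Kinematics and Sharp Diffusivity Bounds for Two-Mode Persistent Random Walkers with Arbitrary Switching Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider persistent random walkers that alternate between two modes of motion according to an arbitrary stationary process. The residence times may have any distributions with finite means and any serial correlations. We obtain exact expressions for the $z$-transform of the mean square displacement and for the asymptotic diffusion constant, which contain the known Markovian and renewal results. We then determine in closed form the range of diffusion constants compatible with given mean residence times. The bounds require an explicit inequality between the model parameters. They always hold if one mode is immobile, if both switches have the same persistence, or if each switch has the persistence of the mode being entered. They are optimal for integer mean residence times, and for all means in continuous time. At the extremes, each mode has either fixed residence times or very short ones interrupted by rare long ones. Correlations thus change the diffusion constant without enlarging its range. An exact counterexample shows that this can fail when the inequality is violated.
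\end{abstract}

\maketitle

\section{Introduction}

Many microorganisms alternate between two ways of moving. \textit{E.\,coli} runs and tumbles \cite{Berg}, and \textit{P.\,putida} reverses its direction while alternating between two speeds \cite{Theves}. The timing of such changes is set by internal machinery with a memory of its own. In \textit{E.\,coli}, slow fluctuations of the signaling network broaden the distribution of motor switching intervals and correlate successive intervals \cite{Korobkova,Tu}. Mean residence times are easy to measure, whereas tails and correlations require very long tracks. It is therefore useful to know how far the means alone determine transport.

Shaebani, Rieger, and Sadjadi \cite{Shaebani} solved a discrete-time walk with two velocity distributions and four persistencies, one for each mode and each switch. They obtained the mean square displacement (MSD) and the asymptotic diffusion constant $\Di$ for constant switching probabilities, and optimized $\Di$ over these probabilities in a special case. Renewal theory allows non-exponential residence times but keeps them independent. It has been applied to run-and-tumble and general bimodal motion \cite{Angelani,Detcheverry}, to orientational correlations \cite{Sadjadi}, and to intermittent self-propulsion \cite{Datta}.

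The closest earlier bounds that we know of are those of Santra, Olsen, and Gupta \cite{Santra}. For a particle alternating between active and Brownian phases, they showed that $\Di$ is smallest when the active phases have a fixed duration, and that it never exceeds the weighted mean of the two single-mode values. Different phases contribute independent displacements in their model, so Jensen's inequality applies to one phase at a time. This argument is lost once the direction of motion survives a switch. Then $\Di$ involves joint moments of arbitrarily many consecutive residence times, in general with coefficients of both signs.

Here we treat the model of Ref.~\cite{Shaebani} with an arbitrary stationary switching process. We first derive the MSD and $\Di$. Our main result, Eq.~(\ref{bounds}), then gives the extremes of $\Di$ over all such processes at fixed mean residence times. Both modes may be motile, each may be persistent or antipersistent, and directional memory passes through the switches.

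Two ideas from other fields are related to our approach. Periodic patterns are known to minimize certain one-dimensional energies with competing interactions \cite{RenWei,GLL,Betermin}, and one limiting case of our problem is of this type. Our proof adds a quadratic term whose stationary average telescopes, in the manner of the storage functions of control theory \cite{Willems,Angeli}.

\section{Model}

The walker moves in $d$ dimensions. Step $t$ is $v_t\bm e_t\Delta t$, where $\bm e_t$ is a unit vector, and is made in mode $\sigma_t\in\{1,2\}$. We write $j'$ for the mode other than $j$. Given the sequence of modes, the speeds are independent of each other and of the directions. In mode $j$ they have mean $u_j$ and finite second moment $\av{v^2}_j$. Given the modes, the directions form a Markov chain with
\begin{equation}
\av{\bm e_t\,|\,\bm e_{t-1}}=\alpha_t\,\bm e_{t-1},\qquad
\alpha_t=\begin{cases}a_j,&\sigma_{t-1}=\sigma_t=j,\\ b_j,&\sigma_{t-1}=j,\ \sigma_t=j'.\end{cases}
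\end{equation}
The four persistencies are the mean cosines of symmetric turning-angle distributions. In the notation of Ref.~\cite{Shaebani}, $b_1=a_{\rm I\to II}$ and $b_2=a_{\rm II\to I}$. We put $\beta=b_1b_2$ and assume $|a_j|<1$ and $|\beta|<1$ unless stated otherwise.

A \emph{phase} is a maximal string of steps in one mode. Phase $k\in\mathbb Z$ lasts $\tau_k\ge1$ steps, and odd phases are in mode 1. Indices of mode parameters are read modulo 2. We assume only that the law of the sequence $(\tau_k)$ is invariant under $k\to k+2$, and that the means
\begin{equation}
T_1=\av{\tau_1},\qquad T_2=\av{\tau_2}
\end{equation}
are finite. Neither independence nor ergodicity is required.

The walker is observed in the steady state. The average of a quantity attached to a step is then $\omega=1/(T_1+T_2)$ times its expected sum over the steps of phases 1 and 2. This is the Palm inversion formula \cite{Baccelli}. In particular, mode $j$ has probability $q_j=\omega T_j$, and $\av{v^2}=\sum_jq_j\av{v^2}_j$. The model of Ref.~\cite{Shaebani} corresponds to independent geometric $\tau_k$ with switching probabilities $f_j=1/T_j$.

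\section{Evolution of the mean square displacement}

Averaging over speeds and directions gives the MSD after $t$ steps,
\begin{equation}
\av{r^2}(t)=(\Delta t)^2\Big[t\av{v^2}+2\sum_{n=1}^{t-1}(t-n)C(n)\Big],\qquad
C(n)=\av{u_{\sigma_0}\alpha_1\cdots\alpha_nu_{\sigma_n}},
\label{msd}
\end{equation}
and $\Di$ is defined by $\av{r^2}(t)\simeq2d\Di t\Delta t$ for large $t$. We introduce
\begin{equation}
\ell_j=\frac{u_j}{1-a_j},\qquad
p_j=b_{j'}\ell_{j'}-a_j\ell_j,\qquad
g_j=b_j\ell_{j'}-a_j\ell_j,
\label{pg}
\end{equation}
and the single-mode diffusion constants $D_j=\frac{\Delta t}{2d}(\av{v^2}_j+2a_ju_j\ell_j)$. Apart from their means, the residence times enter only through
\begin{equation}
x_k=a_k^{\tau_k-1}\in(-1,1],
\end{equation}
with $0^0=1$. This is the directional correlation between the first and last steps of phase $k$. In Appendix~\ref{A} we show that, for every stationary switching process,
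\begin{align}
\Di&=q_1D_1+q_2D_2+\frac{\omega\Delta t}{d}\,(\ell_1p_1+\ell_2p_2+W),\label{D}\\
W&=\sum_{k=1}^{2}\sum_{l\ge k}p_k\,g_l\,(b_k\cdots b_{l-1})\,\av{x_k\cdots x_l},\label{W}
\end{align}
where an empty product equals 1. The same expression determines the MSD at all times. For $|z|>1$,
\begin{equation}
\sum_{t\ge0}z^{-t}\av{r^2}(t)=\frac{2d\,\Delta t\,z}{(z-1)^2}\;\Di\Big|_{a_j\to a_j/z,\ b_j\to b_j/z}.
\label{z}
\end{equation}
The substitution is made everywhere, including in $\ell_j$, $D_j$, and $x_k$. Equation~(\ref{z}) also holds for $|a_j|=1$ or $|\beta|=1$.

The series (\ref{W}) can be summed when the correlations come from a hidden variable with finitely many values. Let $\mathsf Q_j(\tau)_{\mu\mu'}$ be the probability that a phase of mode $j$ begun with value $\mu$ lasts $\tau$ steps and passes the value $\mu'$ to the next phase. Let the row vector $\pi_j$ be the stationary law of $\mu$ at the start of such a phase, and put $\mathsf M_j=\sum_\tau a_j^{\tau-1}\mathsf Q_j(\tau)$. Then $\av{x_k\cdots x_l}=\pi_k\mathsf M_k\cdots\mathsf M_l\bm 1$, with $\bm1$ a column of ones, and
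\begin{equation}
W=\sum_jp_j\,\pi_j\mathsf M_j\,(\mathsf I-\beta\,\mathsf M_{j'}\mathsf M_j)^{-1}(g_j\mathsf I+b_jg_{j'}\mathsf M_{j'})\,\bm1 .
\end{equation}

For independent residence times the matrices are numbers, and $W=\cW(\av{x_1},\av{x_2})$ with
\begin{equation}
\cW(\xi_1,\xi_2)=\frac{p_1g_1\xi_1+p_2g_2\xi_2+(b_1p_1g_2+b_2p_2g_1)\,\xi_1\xi_2}{1-\beta\xi_1\xi_2}.
\label{Wren}
\end{equation}
We denote by $\cD(\xi_1,\xi_2)$ the right-hand side of Eq.~(\ref{D}) with $W$ replaced by $\cW(\xi_1,\xi_2)$. It is the discrete-time counterpart of the renewal formulas of Refs.~\cite{Detcheverry,Datta}. Geometric residence times have $\av{x_j}=f_j/(1-A_j)$ with $A_j=(1-f_j)a_j$, which gives
\begin{equation}
\Di=\frac{\Delta t}{2d}\bigg[\av{v^2}+2\,\frac{\sum_jq_ju_j^2\,[A_j(1-A_{j'})+\beta f_1f_2]+\omega(b_1+b_2)u_1u_2}{(1-A_1)(1-A_2)-\beta f_1f_2}\bigg].
\label{markov}
\end{equation}
For $d=2$ this is the diffusion constant of Ref.~\cite{Shaebani}.

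\section{Initial anomalous exponent and crossover time}

Each kind of switch occurs with probability $\omega$ per step, so
\begin{equation}
C(1)=\sum_j(q_j-\omega)a_ju_j^2+\omega(b_1+b_2)u_1u_2 .
\end{equation}
The initial exponent $\nu=\log_2[\av{r^2}(2)/\av{r^2}(1)]=1+\log_2[1+C(1)/\av{v^2}]$ therefore depends on the switching only through $T_1$ and $T_2$. The expression for $\nu$ in Ref.~\cite{Shaebani} remains valid for every stationary switching process.

The crossover to diffusion can be bounded just as generally. The factors $b_1$ and $b_2$ alternate along a trajectory, so all but at most one of them pair up in any product of consecutive $\alpha_t$. Hence
\begin{equation}
|\alpha_1\cdots\alpha_n|\le\varrho^{\,n-1},\qquad \varrho=\max\{|a_1|,|a_2|,|\beta|^{1/2}\}<1 .
\label{rho}
\end{equation}
By Eq.~(\ref{msd}), the MSD differs from an affine function of $t$ by $2(\Delta t)^2\sum_{n>t}(n-t)C(n)=O(\varrho^t)$. Thus $\Di$ exists, and the crossover time is at most $-1/\ln\varrho$ steps, even for heavy-tailed or long-range correlated residence times.

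\section{Range of the asymptotic diffusion constant}
\label{range}

We now fix the speeds, the persistencies, and the means $T_1,T_2$, and let the switching process vary. Write $T_j=n_j+\theta_j$ with $n_j$ an integer and $0\le\theta_j<1$. Set $m_j=a_j$ if $a_j\le0$ and $T_j\ge2$. In all other cases define $m_j$ by
\begin{equation}
\frac1{1+m_j}=\frac{1-\theta_j}{1+a_j^{\,n_j-1}}+\frac{\theta_j}{1+a_j^{\,n_j}} .
\label{m}
\end{equation}
For a persistent mode with integer $T_j$, this is simply $m_j=a_j^{T_j-1}$. We call the means \emph{regular} if, for each $j$, either $T_j$ is an integer, or $a_j\le0$ and $T_j\ge2$.

Let $\xi^-$ and $\xi^+$ be corners of the rectangle $[m_1,1]\times[m_2,1]$ at which $\cD$ takes the smallest and the largest of its four corner values. At a point $\xi=(\xi_1,\xi_2)$ define
\begin{equation}
y_j=\frac{p_j+b_{j'}\xi_{j'}p_{j'}}{1-\beta\xi_1\xi_2},\qquad
w_j=\frac{g_j+b_j\xi_{j'}g_{j'}}{1-\beta\xi_1\xi_2}.
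\label{yw}
\end{equation}
These measure the directional memory that reaches a phase from its past and from its future. We call $\xi$ \emph{balanced} if there are $c_1,c_2\ge0$ such that
\begin{equation}
|w_j|=c_j|y_j|\quad\text{and}\quad c_j\ge b_j^2\,c_{j'}\qquad(j=1,2).
\label{bal}
\end{equation}
When no denominator vanishes, this reads $b_1^2\le|w_1y_2/(w_2y_1)|\le b_2^{-2}$.

Our main result is the pair of bounds
\begin{equation}
\boxed{\ \cD(\xi^-)\le\Di\le\cD(\xi^+)\ }
\label{bounds}
\end{equation}
for \emph{all} stationary switching processes with means $T_1,T_2$. The precise statement has four parts, which are proved in Appendix~\ref{B}.
\begin{enumerate}
\item[(i)] The lower bound holds if $\xi^-$ is balanced. The upper bound holds if $\xi^+$ is balanced.
\item[(ii)] Both bounds hold for all $T_1,T_2$, with no further condition, if
\begin{equation}
u_1u_2\,(b_1-b_2)\,(b_1b_2-a_1a_2)=0 .
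\label{rec}
\end{equation}
\item[(iii)] If the means are regular, every value strictly between $\cD(\xi^-)$ and $\cD(\xi^+)$ is realized by independent residence times. The bounds are then optimal.
\item[(iv)] For arbitrary parameters, each bound holds after being relaxed by
\begin{equation}
\eta=\frac{2\omega\Delta t}{d}\sum_j\frac{|p_j|+|b_{j'}p_{j'}|}{1-|\beta|}\,\Big||w_j|-c_j|y_j|\Big| .
\label{eta}
\end{equation}
Here $y_j,w_j$ are taken at the relevant corner, and $c_1,c_2\ge0$ are any numbers with $c_j\ge b_j^2c_{j'}$.
\end{enumerate}

For regular means the corners identify the extremal ways of switching. The value $\xi_j=1$ is approached by \emph{bursty} switching, in which almost all phases of mode $j$ last one step and rare long phases supply the mean. For a persistent mode, $\xi_j=m_j$ is attained when every phase lasts exactly $T_j$ steps. For an antipersistent mode with $T_j\ge2$, it is approached when almost all phases last two steps.

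Condition (\ref{rec}) is unchanged when all persistencies are divided by $z$. Under this condition, Eqs.~(\ref{z}) and (\ref{bounds}) therefore also bound the transformed MSD at every real $z>1$, optimally for regular means.

Neither balance in (i) nor regularity in (iii) is a mere artifact of the proof. Appendix~\ref{C} shows that without either of them, correlated residence times can produce values of $\Di$ that no independent residence times can reach.

\section{Applications and special cases}

\textit{Persistence set by the new mode}--- Most examples in Ref.~\cite{Shaebani} use $b_1=a_2$ and $b_2=a_1$, which satisfies Eq.~(\ref{rec}). Equations~(\ref{D}) and (\ref{Wren}) reduce to
\begin{equation}
\cD(\xi)=q_1D_1+q_2D_2-\frac{\omega\Delta t}{d}\,K\,\Phi(a_1\xi_1,a_2\xi_2),\qquad
\Phi(X_1,X_2)=\frac{(1-X_1)(1-X_2)}{1-X_1X_2},
\end{equation}
with $K=(\ell_1-\ell_2)(a_1\ell_1-a_2\ell_2)$. The function $\Phi$ decreases in both arguments. For $a_j\ge0$ and integer means, the ends of the range thus correspond to $\Phi(a_1,a_2)$ and $\Phi(a_1^{T_1},a_2^{T_2})$.

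If $K>0$, periodic switching minimizes $\Di$ among all stationary processes. If $K<0$, it \emph{maximizes} $\Di$, in contrast to the model of Ref.~\cite{Santra}. This happens, for example, for $a_1=0$, $a_2=1/2$, and $u_1>2u_2>0$. If $K=0$, then $\Di=q_1D_1+q_2D_2$ for every switching process.

\textit{Bacterial dynamics}--- The run-and-tumble example of Ref.~\cite{Shaebani} has $d=2$, $a_1=0.9$, $a_2=0$, $b_1=1$, $T_1=T_2=10$, and constant speeds $u_1=2v$, $u_2=v$. We take $b_2=1/2$ for the turn from tumble to run, so that Eq.~(\ref{rec}) fails. Then $(p_1,p_2)=(-17.5,20)v$, $(g_1,g_2)=(-17,10)v$, $m_1=0.9^9$, and $m_2=0$.

In units of $v^2\Delta t$, the values of $\cD$ at $(m_1,0)$, $(m_1,1)$, $(1,0)$, and $(1,1)$ are $4.256$, $7.006$, $8.813$, and $9$, to three decimals. At the first corner $(c_1,c_2)\simeq(0.97,0.51)$, and at the last $(c_1,c_2)=(14/15,3/5)$. Both corners are balanced, so the optimal bounds are
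\begin{equation}
4.256\ldots\le\frac{\Di}{v^2\Delta t}\le9 .
\end{equation}
Equation~(\ref{markov}) gives $5.44$ for constant switching probabilities. At fixed mean run and tumble times, a change of timing alone can raise $\Di$ by at most about $65\%$ and lower it by at most about $22\%$.

\textit{Continuous time}--- Let the particle move at speed $u_j$ in mode $j$ while its mean direction decays at rate $\gamma_j>0$, for example by rotational diffusion. Each switch again multiplies the mean direction by $b_j$, and the $\tau_k$ are positive reals. Equations~(\ref{D}) and (\ref{W}) and statements (i)--(iv) hold with
\begin{equation}
\ell_j=\frac{u_j}{\gamma_j},\qquad D_j=\frac{u_j\ell_j}{d},\qquad x_k=e^{-\gamma_k\tau_k},\qquad m_j=e^{-\gamma_jT_j},
\label{cont}
\end{equation}
with $\Delta t$ omitted, and with $a_j$ set to 1 in $p_j$, $g_j$, and Eq.~(\ref{rec}). All means are now regular. One finds $\cD=q_1D_1+q_2D_2-\omega\Gamma/d$, where
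\begin{equation}
\Gamma(\xi)=\frac{\sum_j\ell_j^2(1-\xi_j)(1-\beta\xi_{j'})-(b_1+b_2)\ell_1\ell_2(1-\xi_1)(1-\xi_2)}{1-\beta\xi_1\xi_2}.
\end{equation}
If $b_1=b_2$, then $w_j=y_j$, and $\cD$ is nondecreasing in both arguments by Eq.~(\ref{der}). The optimal bounds are
\begin{equation}
0\le q_1D_1+q_2D_2-\Di\le\frac{\omega}{d}\,\Gamma\big(e^{-\gamma_1T_1},e^{-\gamma_2T_2}\big).
\label{contb}
\end{equation}
For $b_1=b_2=0$ and $u_2=0$ these are the bounds of Ref.~\cite{Santra}, apart from its additive Brownian term.

The velocity correlation decays at least at rate $\min_j\gamma_j$, so Eq.~(\ref{contb}) extends to $b_1=b_2=\pm1$ by dominated convergence. The value $-1$ describes run-and-reverse motion with two speeds. For the value $+1$, using $\int\gamma\,dt$ as a coordinate turns $\Di$ into the energy of a two-phase pattern with an exponential kernel. This is the limiting case related to Refs.~\cite{RenWei,GLL,Betermin}.

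\textit{Stop-and-go motion}--- The model of Ref.~\cite{Datta} has $u_2=0$ and $\beta$ equal to the mean cosine of the turn at the start of a run. It satisfies Eq.~(\ref{rec}). For $\beta\ge0$, Eq.~(\ref{contb}) is the range of its active diffusivity under arbitrary correlations between runs and stops. For $\beta<0$, the second argument of $\Gamma$ is replaced by 1. Transport is then slowest for runs of fixed duration combined with bursty stops.

\section{Conclusion}

We extended the exact kinematics of two-mode persistent walkers from Markovian and renewal switching to every stationary switching process. The mean residence times fix the initial anomalous exponent, and the persistencies alone bound the crossover time. Under the balance condition, and for regular means, the optimization of $\Di$ over all switching processes reduces to comparing four values of one rational function. A measured diffusion constant outside the resulting interval cannot be explained by any memory in the switching times.

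The exact expressions (\ref{D})--(\ref{z}) need neither balance nor regularity, but the optimality of the bounds does. For an unbalanced corner we have only the relaxed bound (iv), and for irregular means in discrete time the bounds need not be attained. The exact range in these cases remains open. So does the corresponding problem for chiral motion and for more than two modes.

\appendix

\section{Calculation of the mean square displacement}
\label{A}

By Eq.~(\ref{rho}), all series below converge absolutely and uniformly in the mode sequence. Equation~(\ref{msd}) gives
\begin{equation}
\Di=\frac{\Delta t}{2d}\Big[\av{v^2}+2\sum_{n\ge1}C(n)\Big].
\label{GK}
\end{equation}
Define $h_t=\sum_{n\ge0}u_{\sigma_{t-n}}\alpha_{t-n+1}\cdots\alpha_t$. Then $h_t=u_{\sigma_t}+\alpha_th_{t-1}$ and $\sum_{n\ge1}C(n)=\av{u_{\sigma_t}(h_t-u_{\sigma_t})}$.

Write $h=\ell_k+Y_k$ at the first step of phase $k$. Since $\ell_k=u_k+a_k\ell_k$, the value at the $i$th step of that phase is $\ell_k+a_k^{i-1}Y_k$. Crossing the next switch gives
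\begin{equation}
Y_{k+1}=p_{k+1}+b_kx_kY_k .
\label{Y}
\end{equation}
The $Y_k$ are bounded, so iteration yields
\begin{equation}
Y_l=\sum_{k\le l}p_k\prod_{i=k}^{l-1}b_ix_i,\qquad |Y_j|\le\frac{|p_j|+|b_{j'}p_{j'}|}{1-|\beta|}.
\label{Ysum}
\end{equation}

The sum of $u_k(h-u_k)$ over phase $k$ is $\tau_ka_ku_k\ell_k+\ell_k(1-a_kx_k)Y_k$. By Eq.~(\ref{Y}) and stationarity,
\[
\sum_j\ell_j\av{Y_j}=\sum_j\ell_jp_j+\sum_jb_j\ell_{j'}\av{x_jY_j}.
\]
The Palm inversion formula now gives
\begin{equation}
\sum_{n\ge1}C(n)=\sum_jq_ja_ju_j\ell_j+\omega\Big[\sum_j\ell_jp_j+W\Big],\qquad W=\sum_jg_j\av{x_jY_j}.
\label{WY}
\end{equation}
This is Eq.~(\ref{D}). Inserting Eq.~(\ref{Ysum}) and shifting indices by even integers gives Eq.~(\ref{W}).

The $z$-transform of $\max(t-n,0)$ is $z^{-n}z/(z-1)^2$. Replacing $C(n)$ by $z^{-n}C(n)$ is the same as dividing all four persistencies by $z$. The calculation above also holds for these complex values, which proves Eq.~(\ref{z}).

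In continuous time the Green--Kubo formula reads $\Di=\av{uh}/d$. Here $h$ is the bounded solution of $\dot h=u-\gamma h$ that is multiplied by $b_k$ at the end of phase $k$. At time $t'$ after the start of that phase, $h=\ell_k+e^{-\gamma_kt'}Y_k$. Hence Eq.~(\ref{Y}) holds with the replacements stated at Eq.~(\ref{cont}). The integral of $uh$ over the phase is $\tau_ku_k\ell_k+\ell_k(1-x_k)Y_k$, and Eqs.~(\ref{D}) and (\ref{W}) follow as before.

\section{Proof of the bounds}
\label{B}

It suffices to bound $W$. We prove the lower bound. The argument for (i) and (iv) treats $p_j$ and $g_j$ as arbitrary real numbers, so the upper bound follows on replacing $g_j$ by $-g_j$. This reverses the signs of $W$, $\cW$, and $w_j$, and leaves Eqs.~(\ref{bal}) and (\ref{eta}) unchanged.

\textit{Comparison with a constant sequence}--- Fix $\xi\in[-1,1]^2$. The quantities (\ref{yw}) satisfy
\begin{equation}
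y_{j'}=p_{j'}+b_j\xi_jy_j,\qquad w_j=g_j+b_j\xi_{j'}w_{j'},\qquad \cW(\xi)=\sum_jg_j\xi_jy_j .
\label{fix}
\end{equation}
Put $Z_k=x_kY_k-\xi_ky_k$. Equations~(\ref{Y}) and (\ref{fix}) imply
\begin{equation}
Y_{k+1}-y_{k+1}=b_kZ_k .
\label{Z}
\end{equation}
Using Eqs.~(\ref{WY}), (\ref{fix}), and (\ref{Z}) together with stationarity, we obtain
\begin{align}
W-\cW(\xi)&=\sum_j(w_j-b_j\xi_{j'}w_{j'})\av{Z_j}
=\sum_jw_j\av{Z_j-\xi_j(Y_j-y_j)}\nonumber\\
&=\sum_jw_j\av{(x_j-\xi_j)Y_j}.
\label{cmp}
\end{align}
This identity holds for any stationary sequence $x_k\in[-1,1]$. Taking nonrandom $x_j\to\xi_j$ shows that
\begin{equation}
\partial\cW/\partial\xi_j=y_jw_j .
\label{der}
\end{equation}

In each variable, $\cW$ is a ratio of affine functions with positive denominator, and is therefore monotone. Its minimum over the whole rectangle is thus attained at the corner $\xi^-$. From now on $\xi=\xi^-$. By Eq.~(\ref{der}), $y_jw_j>0$ forces $\xi_j=m_j$, and $y_jw_j<0$ forces $\xi_j=1$. We can therefore choose signs $s_j=\pm1$ such that
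\begin{equation}
s_jy_jw_j\ge0,\qquad \xi_j=m_j\ \text{ if } s_j=1,\qquad \xi_j=1\ \text{ if } s_j=-1 .
\label{signs}
\end{equation}

\textit{Use of the mean residence time}--- We claim that
\begin{equation}
\Big\langle\frac1{1+x_j}\Big\rangle\le\frac1{1+m_j}.
\label{jensen}
\end{equation}
Let $\psi(\tau)=1/(1+a_j^{\tau-1})$ for integers $\tau\ge1$. For $a_j>0$ this sequence is concave, because $1/(1+e^{-s})$ is concave for $s\ge0$. For $a_j=0$ it is $\frac12,1,1,\dots$, which is also concave. In both cases it lies below the line through its values at $n_j$ and $n_j+1$. Averaging this line gives Eq.~(\ref{jensen}).

For $a_j<0$, $\psi$ is largest at $\tau=2$, which proves the claim for $T_j\ge2$. It follows that $\psi$ also lies below the rising line through $\psi(1)$ and $\psi(2)$, which proves the claim for $T_j<2$. In continuous time, Eq.~(\ref{jensen}) is Jensen's inequality for the concave function $1/(1+e^{-\gamma_j\tau})$.

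\textit{An inequality for one phase}--- Define
\begin{equation}
H_j=s_jy_j(x_j-\xi_j)Y_j+\tfrac12\big[(Y_j-y_j)^2-Z_j^2\big].
\label{H}
\end{equation}
We drop the index $j$ for the moment. If $s=-1$, then $\xi=1$, and expanding the squares gives
\begin{equation}
H=\tfrac12(1-x^2)Y^2\ge0 .
\end{equation}
If $s=1$, then $\xi=m$, and
\begin{align}
H&=\tfrac12(1-x^2)Y^2-(1-x)(1+m)\,yY+\tfrac12(1-m^2)y^2\nonumber\\
&=\frac{1-x}{2(1+x)}\big[(1+x)Y-(1+m)y\big]^2+(1+m)^2y^2\Big[\frac1{1+m}-\frac1{1+x}\Big].
\end{align}
The first term is nonnegative. The second has nonnegative mean by Eq.~(\ref{jensen}). Hence $\av{H_j}\ge0$ in both cases, whatever the dependence between $x_j$ and $Y_j$.

\textit{Summation over the two modes}--- Let $c_1,c_2\ge0$ satisfy $c_j\ge b_j^2c_{j'}$. Equation~(\ref{Z}) and stationarity give $\av{(Y_{j'}-y_{j'})^2}=b_j^2\av{Z_j^2}$. Combining this with Eqs.~(\ref{cmp}) and (\ref{H}) yields the exact decomposition
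\begin{equation}
W-\cW(\xi)=\sum_jc_j\av{H_j}+\frac12\sum_j(c_j-b_j^2c_{j'})\av{Z_j^2}
+\sum_j(w_j-s_jc_jy_j)\av{(x_j-\xi_j)Y_j}.
\end{equation}
The first two sums are nonnegative. By Eq.~(\ref{signs}), $|w_j-s_jc_jy_j|=\big||w_j|-c_j|y_j|\big|$. At a balanced corner the third sum therefore vanishes for the $c_j$ of Eq.~(\ref{bal}), which proves (i). In general we bound it using $|x_j-\xi_j|\le2$ and Eq.~(\ref{Ysum}), which proves (iv).

\textit{Proof of (ii)}--- Expanding Eq.~(\ref{pg}) gives
\begin{equation}
b_1p_1g_2-b_2p_2g_1=\ell_1\ell_2\,(b_2-b_1)\,(b_1b_2-a_1a_2),
\end{equation}
which vanishes under Eq.~(\ref{rec}). If $p_1=p_2=0$, then $W=\cW=0$. Otherwise suppose first that $\beta\ne0$. There is then a number $\kappa$ with $g_j=\kappa b_jp_j$ for both $j$, and Eq.~(\ref{yw}) gives $w_j=\kappa b_jy_j$. With $c_j=|\kappa b_j|$ we have $c_j-b_j^2c_{j'}=|\kappa b_j|(1-|\beta|)\ge0$. Every point is thus balanced, and (i) applies.

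Parameters with $\beta\neq0$ are dense in each of the three families defined by Eq.~(\ref{rec}). For a fixed switching process, $\Di$ and the four corner values of $\cD$ are continuous in the persistencies. The bounds therefore extend to $\beta=0$.

\textit{Proof of (iii)}--- For regular means, both $m_j$ and 1 have the form $a_j^{n-1}$ with an integer $1\le n\le T_j$. Take independent residence times. In mode $j$ let $\tau=L$ with probability $(T_j-n)/(L-n)$, and $\tau=n$ otherwise. The mean is $T_j$, and $\av{x_j}\to a_j^{n-1}$ as $L\to\infty$. Thus $(\av{x_1},\av{x_2})$ can approach any corner.

Mixing two residence-time distributions with mean $T_j$ preserves the mean and changes $\av{x_j}$ continuously. Since $\Di=\cD(\av{x_1},\av{x_2})$ for independent residence times, every intermediate value is realized. In continuous time, $\tau=T_j$ gives $\av{x_j}=m_j$. The two-point law with real $n\to0$ and $L\to\infty$ gives $\av{x_j}\to1$. This completes the proof.

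\section{Two cases in which correlations enlarge the range}
\label{C}

\textit{An unbalanced corner}--- Take $d=2$, the same constant speed $v$ in both modes, $a_1=a_2=\frac12$, $b_1=1$, $b_2=0$, and $T_1=T_2=2$. Then $p_1=g_2=-v$ and $p_2=g_1=v$. The series (\ref{W}) terminates, and
\begin{equation}
\Di=\frac{v^2\Delta t}{8}\big[5+\av{(1-x_1)(1-x_2)}\big].
\end{equation}
Since $\av{x_j}\ge\frac12$, independent residence times give at most $\cD(\frac12,\frac12)=\frac{168}{256}v^2\Delta t$. Now let the pairs $(\tau_{2i-1},\tau_{2i})$ be independent and equal to $(1,1)$ or $(3,3)$ with equal probability. The means are unchanged, but $\Di=\frac{169}{256}v^2\Delta t$. The upper bound in Eq.~(\ref{bounds}) therefore fails. At $\xi^+=(\frac12,\frac12)$ one has $c_1=\frac12$ and $c_2=2$, which violates Eq.~(\ref{bal}).

\textit{An irregular mean}--- Take $b_1=b_2=b\ne0$, $0<a_1<1$, $T_2=1$, and a noninteger $T_1$. Assume $y=p_1+bp_2\neq0$. Here $x_k=1$ for even $k$, so $Y_{k+2}=y+b^2x_kY_k$ for odd $k$. Equation~(\ref{cmp}) at $\xi=(0,1)$ becomes
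\begin{equation}
W=\cW(0,1)+y^2\sum_{n\ge1}b^{2n-2}\av{a_1^{\,S_n-n}},
\end{equation}
where $S_n$ is the total duration of $n$ consecutive phases of mode 1.

Since $\av{S_n}=nT_1$, strict convexity shows that the $n$th term is minimal exactly when $S_n$ takes only the values $\lfloor nT_1\rfloor$ and $\lceil nT_1\rceil$. The durations $\lfloor(i+1)T_1+\varphi\rfloor-\lfloor iT_1+\varphi\rfloor$, with $\varphi$ uniform on $[0,1)$, achieve this for all $n$ at once. This is the classical argument for most-regular sequences \cite{Hubbard,Hajek}. These correlated durations therefore minimize $\Di$. Independent durations give a strictly larger value, because $S_2$ then takes at least three values.

\end{document}
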